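\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title{Fourier inequalities in Morrey spaces via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
\[
\|\widehat f\|_{M_{p,q}^\lambda}\lesssim D_{p,q}^\lambda(f)
\]
of Debernardi Pinos, Nursultanov, and Tikhonov, which bounds the Morrey norm of $\widehat f$ in terms of the integrals of $|f|$ over unions of dyadic cubes. The proof covers the full range of parameters and needs no theorem of Fourier analysis other than Plancherel's. We also show that the power $n+1$ of the logarithm in $D_{p,q}^\lambda$ can be replaced by $a$ if and only if $a>\min\{\frac1p,\frac12\}$.
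\end{abstract}

\maketitle

\section{Introduction}

Let $B_r(\xi)\subset\R^n$ denote the ball with center $\xi$ and radius $r$. Given $0<p<\infty$, $0<q\le\infty$, and $0<\lambda<\frac np$, the Morrey-type space $M_{p,q}^\lambda$ is determined by the quasi-norm
\begin{equation}\label{EQmorrey}
\|g\|_{M_{p,q}^\lambda}=\bigg(\int_0^\infty\Big(r^{-\lambda}\sup_{\xi\in\R^n}\|g\|_{L_p(B_r(\xi))}\Big)^q\,\frac{dr}r\bigg)^{\frac1q}.
\end{equation}
The choice $q=\infty$ gives the classical Morrey space. The Fourier transform is normalized by
\[
\widehat f(y)=\int_{\R^n}f(x)e^{-2\pi i(x,y)}\,dx,\qquad f\in L_1(\R^n).
\]

This paper is about the main theorem of Debernardi Pinos, Nursultanov, and Tikhonov \cite[Theorem~4.3]{DNT}. Write $Q_k^m=2^m(k+[0,1)^n)$ for $k\in\Z^n$ and $m\in\Z$. They proved that if $\beta=\lambda-\max\{0,\frac np-\frac n2\}$ is positive, then
\begin{equation}\label{EQmain}
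\|\widehat f\|_{M_{p,q}^\lambda}\lesssim D_{p,q}^\lambda(f):=\bigg(\sum_{m\in\Z}\bigg(\sup_{e\subset\Z^n}\frac{(1+\ln|e|)^{n+1}}{|e|^{\frac\beta n}\,\big|\cup_{k\in e}Q_k^m\big|^{\frac1p-\frac\lambda n}}\int_{\cup_{k\in e}Q_k^m}|f(x)|\,dx\bigg)^q\bigg)^{\frac1q}.
\end{equation}
They also showed that \eqref{EQmain} is strictly stronger than the Lorentz space bound $\|\widehat f\|_{M_{p,q}^\lambda}\lesssim\|f\|_{L_{s',q}}$, $\frac1s=\frac1p-\frac\lambda n$. For later estimates of Morrey norms of $\widehat f$ by rearrangement methods, see Saucedo and Tikhonov \cite{ST}.

The proof in \cite{DNT} expands $\widehat f$ in a Fourier series on each cube and applies the Hardy--Littlewood inequality. The coefficients are majorized by a discrete convolution with the kernel $\prod_i\max\{1,|k_i|\}^{-1}$. As this kernel is not summable, two more results are needed: a convolution inequality in Lorentz sequence spaces, proved by duality, and an estimate for the rearrangement of the kernel, proved by counting points in hyperbolic crosses.

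Our proof uses none of these steps. We order the cubes of a given size by the mass of $|f|$ they carry and split $f$ into blocks of $1,2,4,\dots$ cubes. The Fourier transform of a block is bounded trivially in $L_\infty$, and locally in $L_2$ by Plancherel's theorem. The triangle inequality then gives \eqref{EQmain}. The complete argument consists of Lemma~\ref{LEMl2} and the proof of Theorem~\ref{THMmain}.

Adding the same blocks with slightly more care, we find that the power $n+1$ in \eqref{EQmain} can be lowered to any
\begin{equation}\label{EQrange}
a>\min\Big\{\frac1p,\frac12\Big\},
\end{equation}
and we show that this range is exact. The range noted in \cite[Remark~4.5]{DNT} is $a>n+\min\{\frac1p,\frac12\}$.

The individual tools are classical. Lemma~\ref{LEMl2} is the case $p=2$ of the inequality
\begin{equation}\label{EQamalgam}
\|\widehat f\|_{L_p([-\frac12,\frac12]^n)}\lesssim\bigg(\sum_{k\in\Z^n}\Big(\int_{Q_k^0}|f(x)|\,dx\Big)^{p'}\bigg)^{\frac1{p'}},\qquad p\ge2,
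\end{equation}
which is part of the Hausdorff--Young theorem for amalgams; see Holland \cite{Ho}, Bertrandias and Dupuis \cite{BD}, Fournier \cite{Fo}, and the survey \cite{FS}. For the Fourier transform on amalgam spaces involving all scales, see Fofana and Sanogo \cite{FoSa}. One could also deduce \eqref{EQmain} from \eqref{EQamalgam}, although we have not seen this pointed out. That route rests on the Hausdorff--Young inequality and requires $a>\frac1{p'}$, so it misses part of the range \eqref{EQrange} when $p>2$. We do not use \eqref{EQamalgam}, and we prove Lemma~\ref{LEMl2} directly, by the convolution device familiar from Gallagher's lemma \cite[Lemma~1]{Ga}. Splitting a rearranged sequence into dyadic blocks is a standard technique in real interpolation. Our contribution is the observation that these two devices suffice for \eqref{EQmain}, together with the exact range \eqref{EQrange}.

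Section~\ref{SECspaces} collects the remaining definitions. In Section~\ref{SECmorrey} we prove \eqref{EQmain}, its refinement, and its weighted form. Section~\ref{SECcampanato}, which is independent of Section~\ref{SECmorrey}, gives a direct proof of the companion theorem of \cite{DNT} on Campanato spaces. The necessity of \eqref{EQrange} is shown in Appendix~\ref{SECsharp}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the dimension, the exponents, and the weights, and $A\asymp B$ if $A\lesssim B\lesssim A$. Suprema over $e\subset\Z^n$ run over finite nonempty sets, $|\cdot|$ applied to a set is its cardinality or its measure, and $\chi_E$ is the indicator of $E$. When $q=\infty$, sums and integrals of $q$th powers are to be read as suprema.

\section{Function spaces}\label{SECspaces}

We call a measurable weight $u:(0,\infty)\to(0,\infty)$ \emph{doubling} if $u(r)\asymp u(s)$ whenever $r\le s\le2r$. This is the sense in which the condition $u(r)\asymp u(2r)$ is used in \cite{DNT}. The weighted Morrey quasi-norm $\|g\|_{M_{p,q}^u}$ is obtained by putting $u(r)$ in place of $r^{-\lambda}$ in \eqref{EQmorrey}.

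If $A_rg(\xi)$ denotes the mean of $g$ over $B_r(\xi)$, the Campanato seminorm with weight $w$ is
\[
|g|_{C_{p,q}^w}=\bigg(\int_0^\infty\Big(w(r)\sup_{\xi\in\R^n}\|g-A_rg(\xi)\|_{L_p(B_r(\xi))}\Big)^q\,\frac{dr}r\bigg)^{\frac1q}.
\]
Only the definitions of these spaces will be used.

\section{Fourier inequalities in Morrey spaces}\label{SECmorrey}

\subsection{Notation and an auxiliary lemma}
Put $\rho=\max\{p,2\}$ and $I=[-\frac12,\frac12]^n$. For $a\in\R$ define
\[
S_m^a(f)=\sup_{e\subset\Z^n}\frac{(1+\ln|e|)^a}{|e|^{1/\rho}}\int_{\cup_{k\in e}Q_k^m}|f(x)|\,dx,\qquad
D_{p,q}^{\lambda,a}(f)=\bigg(\sum_{m\in\Z}\Big(2^{m(\lambda-\frac np)}S_m^a(f)\Big)^q\bigg)^{\frac1q}.
\]
Since $|\cup_{k\in e}Q_k^m|=2^{mn}|e|$ and $\frac\beta n+\frac1p-\frac\lambda n=\frac1\rho$, the functional in \eqref{EQmain} is $D_{p,q}^\lambda=D_{p,q}^{\lambda,n+1}$.

For $f\in L_1(\R^n)$, let $b_k=\int_{Q_k^0}|f(x)|\,dx$. List the unit cubes with $b_k>0$ in nonincreasing order of mass, and let $b_\nu^*$ be the mass of the $\nu$th one (zero if the list has fewer than $\nu$ terms). Testing $S_0^a(f)$ on the first $\nu$ cubes gives
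\begin{equation}\label{EQrank}
\nu b_\nu^*\le\nu^{1/\rho}(1+\ln\nu)^{-a}S_0^a(f),\qquad\nu\in\N.
\end{equation}

\begin{lemma}\label{LEMl2}
For $f\in L_1(\R^n)$ we have $\|\widehat f\|_{L_2(I)}\le\pi^n\|b\|_{\ell_2}$.
\end{lemma}

\begin{proof}
Let $\varphi=\chi_{[0,1)^n}$. Then
\begin{equation}\label{EQphi}
|\widehat\varphi(y)|=\prod_{i=1}^n\Big|\frac{\sin\pi y_i}{\pi y_i}\Big|\ge\Big(\frac2\pi\Big)^n,\qquad y\in I,
\end{equation}
while $|f*\varphi|\le\sum_{l\in\{0,1\}^n}b_{k-l}$ on $Q_k^0$. By Plancherel's theorem,
\[
\Big(\frac2\pi\Big)^n\|\widehat f\|_{L_2(I)}\le\|\widehat f\,\widehat\varphi\|_{L_2(\R^n)}=\|f*\varphi\|_{L_2(\R^n)}\le2^n\|b\|_{\ell_2}.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{THMmain}
Let $0<p<\infty$, $0<q\le\infty$, $\max\{0,\frac np-\frac n2\}<\lambda<\frac np$, and $a>1$. Then every $f\in L_1(\R^n)$ satisfies
\begin{equation}\label{EQmaina}
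\|\widehat f\|_{M_{p,q}^\lambda}\lesssim D_{p,q}^{\lambda,a}(f).
\end{equation}
In particular, the choice $a=n+1$ gives \eqref{EQmain}.
\end{theorem}

\begin{remark}
Integrability of $f$ is a standing convention in \cite{DNT}, and it is easily removed. If $f$ is measurable and $D_{p,q}^{\lambda,a}(f)<\infty$, then $S_0^a(f)<\infty$. Hence $b_k\to0$ and \eqref{EQrank} still holds, so $b\in\ell_2$. By Lemma~\ref{LEMl2} and modulation, the Fourier transforms of $f\chi_{B_N(0)}$ converge in $L_2^{\rm loc}$ as $N\to\infty$, necessarily to the distributional Fourier transform of $f$. Fatou's lemma along an almost everywhere convergent subsequence extends \eqref{EQmaina} to $f$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
We first show that
\begin{equation}\label{EQlocal}
\|\widehat f\|_{L_p(I)}\lesssim S_0^a(f).
\end{equation}
We may assume that $S_0^a(f)=1$. For $j\ge0$, let $f_j$ be the restriction of $f$ to the unit cubes in positions $2^j\le\nu<2^{j+1}$ of the list, so that $f=\sum_jf_j$ in $L_1$. Put
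\[
t_j=2^{j/\rho}(1+j\ln2)^{-a}.
\]
The function $f_j$ is supported on at most $2^j$ cubes, each of mass at most $2^{-j}t_j$ by \eqref{EQrank}. Thus the trivial bound and Lemma~\ref{LEMl2} give
\begin{equation}\label{EQblocks}
\|\widehat{f_j}\|_{L_\infty}\le t_j,\qquad\int_I|\widehat{f_j}(y)|^2\,dy\le\pi^{2n}2^{-j}t_j^2.
\end{equation}
As $\rho\ge2$, it follows that $\int_I|\widehat{f_j}(y)|^\rho\,dy\le\pi^{2n}2^{-j}t_j^\rho$. Since $p\le\rho$, $|I|=1$, and $a>1$,
\[
\|\widehat f\|_{L_p(I)}\le\|\widehat f\|_{L_\rho(I)}\le\sum_{j=0}^\infty\|\widehat{f_j}\|_{L_\rho(I)}\le\pi^n\sum_{j=0}^\infty(1+j\ln2)^{-a}\lesssim1,
\]
which is \eqref{EQlocal}.

It remains to rescale. Given $m\in\Z$ and $\xi\in\R^n$, the function $g(x)=2^{mn}e^{-2\pi i(2^mx,\xi)}f(2^mx)$ satisfies $\widehat g(y)=\widehat f(\xi+2^{-m}y)$ and $S_0^a(g)=S_m^a(f)$. If $2^{-m-2}<r\le2^{-m-1}$, then $B_r(\xi)\subset\xi+2^{-m}I$, and \eqref{EQlocal} applied to $g$ yields
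\begin{equation}\label{EQscale}
\sup_{\xi\in\R^n}\|\widehat f\|_{L_p(B_r(\xi))}\lesssim2^{-\frac{mn}p}S_m^a(f),\qquad2^{-m-2}<r\le2^{-m-1}.
\end{equation}
Multiply by $r^{-\lambda}\asymp2^{m\lambda}$ and take the quasi-norm of $L_q(\frac{dr}r)$. The intervals in \eqref{EQscale} partition $(0,\infty)$ and each has $\frac{dr}r$-measure $\ln2$, so we obtain \eqref{EQmaina}.
\end{proof}

\subsection{The optimal power of the logarithm}
The assumption $a>1$ was used only when we added the blocks by the triangle inequality. This step can be refined.

\begin{proposition}\label{PROPsharp}
Inequalities \eqref{EQmaina}, \eqref{EQlocal}, and \eqref{EQscale} hold for every $a>\frac1\rho=\min\{\frac1p,\frac12\}$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{EQlocal} when $S_0^a(f)=1$. If $p\le2$, then Lemma~\ref{LEMl2} and \eqref{EQrank} give
\[
\|\widehat f\|_{L_p(I)}^2\le\|\widehat f\|_{L_2(I)}^2\le\pi^{2n}\sum_{\nu=1}^\infty\frac1{\nu(1+\ln\nu)^{2a}}\lesssim1.
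\]

For $p>2$ we use a pointwise splitting in the manner of Hedberg \cite{He}. Define $R\ge0$ by
\[
R(y)^p=\sum_{j=0}^\infty t_j^{p-2}|\widehat{f_j}(y)|^2.
\]
By \eqref{EQblocks},
\[
\int_IR(y)^p\,dy\lesssim\sum_{j=0}^\infty2^{-j}t_j^p=\sum_{j=0}^\infty(1+j\ln2)^{-ap}\lesssim1.
\]
Thus it is enough to show that $|\widehat f|\lesssim R$, which is obvious where $R$ is zero or infinite. At any other point we have both $|\widehat{f_j}|\le t_j$ and $|\widehat{f_j}|\le R^{p/2}t_j^{1-p/2}$. Since $t_{j+1}/t_j\to2^{1/p}>1$, the number of indices $j$ with $t_j\in[s,2s]$ is bounded uniformly in $s>0$. Comparison with two geometric series now gives
\[
|\widehat f|\le\sum_{j:\,t_j\le R}t_j+R^{p/2}\sum_{j:\,t_j>R}t_j^{1-p/2}\lesssim R.\qedhere
\]
\end{proof}

\subsection{Inequalities in weighted Morrey spaces}
For $a=n+1$, the next statement contains \cite[Theorem~4.9]{DNT}.

\begin{theorem}
Let $0<p<\infty$, $0<q\le\infty$, $a>\frac1\rho$, and let $u$ be a doubling weight. Then, for $f\in L_1(\R^n)$,
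\[
\|\widehat f\|_{M_{p,q}^u}\lesssim\bigg(\sum_{m\in\Z}\Big(u(2^{-m})\,2^{-\frac{mn}p}S_m^a(f)\Big)^q\bigg)^{\frac1q}.
\]
\end{theorem}

\begin{proof}
Multiply \eqref{EQscale} by $u(r)\asymp u(2^{-m})$ and take the quasi-norm of $L_q(\frac{dr}r)$.
\end{proof}

\section{Fourier inequalities in Campanato spaces}\label{SECcampanato}

The following result is \cite[Theorem~6.1]{DNT}. There it is proved for $q=\infty$ and then extended by an interpolation argument. We start from the same elementary bound on a difference of exponentials, but keep track of the scale, which lets us treat all $q$ at once.

\begin{theorem}
Let $1\le p<\infty$ and $0<q\le\infty$. Let $v,w$ be doubling weights with $r^{n/p}w(r)v(1/r)\lesssim1$ for $r>0$ and
\[
\sum_{k\le m}2^kv(2^k)\lesssim2^mv(2^m),\qquad\sum_{k\ge m}v(2^k)\lesssim v(2^m),\qquad m\in\Z.
\]
Then, for $f\in L_1(\R^n)$,
\[
|\widehat f|_{C_{p,q}^w}\lesssim\|d\|_{\ell_q(\Z)},\qquad\text{where}\quad d_k=\frac1{v(2^k)}\int_{2^k\le|x|<2^{k+1}}|f(x)|\,dx.
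\]
\end{theorem}

\begin{proof}
Suppose that the tails $T_m=\sum_{k\ge m}\tau_k$ of a positive sequence satisfy $T_m\le C\tau_m$ for all $m$. Then $T_{m+1}\le(1-\frac1C)T_m$, whence $\tau_k\le C(1-\frac1C)^{k-m}\tau_m$ for $k\ge m$. Taking $\tau_k=v(2^k)$ and $\tau_k=2^{-k}v(2^{-k})$, we find $\theta\in(0,1)$ such that
\[
\min\{1,2^{k-m}\}\,v(2^k)\lesssim\theta^{|k-m|}v(2^m),\qquad k,m\in\Z.
\]
Therefore, if $2^{-m-1}<r\le2^{-m}$ and $y,z\in B_r(\xi)$,
\[
|\widehat f(y)-\widehat f(z)|\le\int_{\R^n}\min\{2,4\pi r|x|\}\,|f(x)|\,dx\lesssim v(2^m)\sum_{k\in\Z}\theta^{|k-m|}d_k.
\]
Averaging in $z$, taking the $L_p$ norm in $y$, and using $r^{n/p}w(r)v(2^m)\lesssim1$, we get
\[
w(r)\sup_{\xi\in\R^n}\|\widehat f-A_r\widehat f(\xi)\|_{L_p(B_r(\xi))}\lesssim\sum_{k\in\Z}\theta^{|k-m|}d_k.
\]
Finally, convolution with $\{\theta^{|k|}\}$ is bounded on $\ell_q(\Z)$, by Minkowski's inequality if $q\ge1$ and by the subadditivity of $t\mapsto t^q$ if $q<1$.
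\end{proof}

\appendix

\section{No Fourier inequality for the critical power}\label{SECsharp}

Here we show that Proposition~\ref{PROPsharp} cannot be improved. We need two classical facts, neither of which was used above.
\begin{enumerate}
\item[(a)] For $0<p<\infty$, finite lacunary sums satisfy $\|\sum_{j\ge1}c_je^{2\pi i2^jt}\|_{L_p(0,1)}\asymp\|c\|_{\ell_2}$; see \cite[Ch.~V, (8.20)]{Zy}.
\item[(b)] (Hardy--Littlewood) If $1<p<\infty$ and $c_j\downarrow0$, then the function $\sum_{j\ge1}c_j\cos2\pi jt$ belongs to $L_p(0,1)$ if and only if $\sum_{j\ge1}j^{p-2}c_j^p<\infty$; see \cite[Ch.~XII, (6.6)]{Zy}.
\end{enumerate}

\begin{theorem}
Let $p,q,\lambda$ be as in Theorem~\ref{THMmain}, and let $a\le\frac1\rho$. There exist $f_N\in L_1(\R^n)$ such that $D_{p,q}^{\lambda,a}(f_N)\lesssim1$ and $\|\widehat{f_N}\|_{M_{p,q}^\lambda}\to\infty$ as $N\to\infty$.
\end{theorem}

\begin{proof}
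Since $D_{p,q}^{\lambda,a}$ increases with $a$, we may take $a=\frac1\rho$. Let $c_j=j^{1/\rho-1}(1+\ln j)^{-1/\rho}$. Put $\omega_j=2^j$ if $p\le2$, and $\omega_j=j$ if $p>2$. With $\varphi=\chi_{[0,1)^n}$, define
\[
f_N(x)=\sum_{j=1}^Nc_j\,\varphi(x_1-2^N\omega_j,x_2,\dots,x_n).
\]
The sequence $c_j$ decreases from $c_1=1$, and $\sum_{j\le\nu}c_j\lesssim\nu^{1/\rho}(1+\ln\nu)^{-1/\rho}$. Hence, for every set $E$ of measure $t>0$,
\begin{equation}\label{EQmass}
\int_Ef_N(x)\,dx\lesssim t^{1/\rho}(1+\ln_+t)^{-1/\rho},\qquad\ln_+t=\max\{0,\ln t\}.
\end{equation}

If $m\le0$, we apply \eqref{EQmass} with $t=2^{mn}|e|$. Since $1+\ln|e|\le(1+n|m|)(1+\ln_+t)$, this gives $S_m^a(f_N)\lesssim(1+|m|)2^{mn/\rho}$. If $0<m\le N$, the $N$ unit cubes supporting $f_N$ lie in distinct cubes $Q_k^m$, so $S_m^a(f_N)=S_0^a(f_N)\lesssim1$. If $m>N$, then $S_m^a(f_N)\le\|f_N\|_{L_1}\le N<m$. As $\beta=\lambda-\frac np+\frac n\rho$, we conclude that, uniformly in $N$,
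\[
2^{m(\lambda-\frac np)}S_m^a(f_N)\lesssim
\begin{cases}
(1+|m|)\,2^{m\beta},&m\le0,\\
m\,2^{m(\lambda-\frac np)},&m>0.
\end{cases}
\]
Since $\beta>0$ and $\lambda<\frac np$, it follows that $D_{p,q}^{\lambda,a}(f_N)\lesssim1$.

For the lower bound, write $\widehat{f_N}(y)=\widehat\varphi(y)P_N(2^Ny_1)$, where $P_N(t)=\sum_{j=1}^Nc_je^{-2\pi i\omega_jt}$. We have $I\subset B_r(0)$ for $r\ge\sqrt n$, so \eqref{EQphi} and the periodicity of $P_N$ give
\[
\|P_N\|_{L_p(0,1)}\lesssim\|\widehat{f_N}\|_{L_p(I)}\lesssim\|\widehat{f_N}\|_{M_{p,q}^\lambda}.
\]
Now
\[
\sum_{j=1}^\infty j^{\rho-2}c_j^\rho=\sum_{j=1}^\infty\frac1{j(1+\ln j)}=\infty.
\]
For $p\le2$, this and (a) show that $\|P_N\|_{L_p(0,1)}\to\infty$. For $p>2$, the real parts of $P_N$ converge pointwise on $(0,1)$ to a function which, by (b), is not in $L_p(0,1)$. Fatou's lemma then gives the same conclusion.
\end{proof}

\end{document}
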